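# A short proof of the Cheng–Kac–Wakimoto classification of extensions of conformal modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof, with every computation done by hand, of the classification of extensions between finite irreducible modules over the Virasoro conformal algebra, the current conformal algebras, and their semidirect sums. The Virasoro case reduces to substituting binomial coefficients into three linear equations. The current case reduces to taking one matrix coefficient of the cocycle identity.

## 1. The theorem

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra. Let $R$ be $\mathrm{Vir}$, $\mathrm{Cur}\,\mathfrak g$ or $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak g$. An $R$-module is a $\mathbb C[\partial]$-module $M$ with linear maps $L_\lambda$ and/or $a_\lambda$ (linear in $a\in\mathfrak g$) from $M$ to $M[\lambda]$. These satisfy $x_\lambda\partial=(\partial+\lambda)x_\lambda$ and the applicable relations among
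$$[L_\lambda,L_\mu]=(\lambda-\mu)L_{\lambda+\mu},\qquad [a_\lambda,b_\mu]=[a,b]_{\lambda+\mu},\qquad [L_\lambda,a_\mu]=-\mu a_{\lambda+\mu}.\tag{1}$$

For a finite-dimensional irreducible $\mathfrak g$-module $(U,\pi)$, let $M(\alpha,\Delta,U)=\mathbb C[\partial]\otimes U$, with
$$L_\lambda u=(\partial+\alpha+\Delta\lambda)u,\qquad a_\lambda u=\pi(a)u.$$
For $\mathrm{Vir}$ take $U=\mathbb C$ and write $M(\alpha,\Delta)$. For $\mathrm{Cur}\,\mathfrak g$ omit $L$ and write $M(U)$. Let $\mathbb C_\theta$ be the one-dimensional module with $\partial=\theta$ and all $x_\lambda=0$.

By [CK], the finite irreducible modules are the $\mathbb C_\theta$ and those free modules above for which $U$ is nontrivial or $\Delta\ne0$. We use this fact only to know which modules to consider.

Consider an extension
$$0\to M(\alpha',h,V)\to E\to M(\alpha,\Delta,U)\to0,\tag{2}$$
where $(V,\rho)$ is also irreducible and finite-dimensional. We take $V=U$ if they are isomorphic. After lifting $U$ to $E$, we have
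$$L_\lambda u=(\partial+\alpha+\Delta\lambda)u+\psi(\partial,\lambda)u,\qquad a_\lambda u=\pi(a)u+\varphi_a(\partial,\lambda)u,\tag{3}$$
with $\psi,\varphi_a\in\operatorname{Hom}(U,V)[\partial,\lambda]$. Put
$$k=\Delta-h,\qquad s=\Delta+h-1,\qquad x^{(n)}=x^n/n!,\qquad \mathcal T=\operatorname{Hom}_{\mathfrak g}(\mathfrak g\otimes U,V).$$
For $T\in\mathcal T$ write $T_au=T(a\otimes u)$.

**Theorem.** If $R$ contains $L$, then (2) splits unless $\alpha=\alpha'$. The cocycles in A and C are written for $\alpha=\alpha'=0$; in general, replace $\partial$ by $\partial+\alpha$. In every part, Ext vanishes in the cases not listed.

**A. Virasoro.** For all $\Delta,h\in\mathbb C$, the following polynomials $\psi$ give a basis of $\operatorname{Ext}(M(0,\Delta),M(0,h))$.

| Condition | Basis |
|---|---|
| $k=0$ | $1,\ \lambda$ |
| $(\Delta,h)=(1,0)$ | $\partial,\ \partial\lambda,\ \lambda^2$ |
| $k=2$ | $\lambda^2(2\partial+\lambda)$ |
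| $k=3$ | $\partial\lambda^2(\partial+\lambda)$ |
| $k=4$ | $\lambda^2(4\partial^3+6\partial^2\lambda-\partial\lambda^2+h\lambda^3)$ |
| $k\in\{5,6\}$ and $s^2=3k+1$ | $\sum_{i=2}^k(-1)^i\binom{s-2}{i-2}\lambda^{(i+1)}\partial^{(k-i)}$ |

The last condition means that $(\Delta,h)$ is $(5,0)$, $(1,-4)$ or $\big(\frac{7\pm\sqrt{19}}2,\frac{-5\pm\sqrt{19}}2\big)$.

**B. Currents.**

1. Let $U,V$ be nontrivial. The cocycles $\varphi=\lambda T$ identify $\operatorname{Ext}(M(U),M(V))$ with $\mathcal T$ if $U\ne V$, and with $\mathcal T/\mathbb C\pi$ if $U=V$, with one exception. In the *exceptional case* $\mathfrak g=\mathfrak{sl}_2$, $\dim V=\dim U\pm2$, we have $\mathcal T=\mathbb CT$, and a basis of Ext is
$$\lambda T,\quad(2\partial\lambda+\kappa\lambda^2)T,\qquad\text{where }\kappa=\tfrac12(3\pm\dim U).$$
2. If $V$ is trivial, the classes are represented uniquely by the cocycles $\lambda q(\partial)T$. If $U$ is trivial, they are represented uniquely by the cocycles $\lambda q(\partial+\lambda)T$. Here $q$ is any polynomial, and $\mathcal T=0$ unless the other module is the adjoint one.

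**C. Semidirect sum.**

1. If $U,V$ are both trivial, then $\varphi=0$ and part A applies.
2. If $U\ne V$, the classes are represented uniquely with $\psi=0$ as follows. For $k=1$, $\varphi\in\lambda\mathcal T$. For $k=2$, $\varphi\in\lambda(\partial-h\lambda)\mathcal T$, provided one of these conditions holds:
   - the pair $U,V$ is exceptional and $h=-\kappa/2$;
   - $U$ is trivial and $h=-1$;
   - $V$ is trivial and $h=0$.
3. If $U=V$ is nontrivial, fix a complement $\mathcal T_0$ to $\mathbb C\pi$ in $\mathcal T$. The classes are represented uniquely by:
   - $\varphi=0$ and $\psi\in\mathbb C+\mathbb C\lambda$, for $k=0$;
   - $\varphi\in\lambda\mathcal T_0$ and $\psi\in\mathbb C\lambda^2$, for $k=1$;
   - $\varphi=0$ and $\psi\in\mathbb C\lambda^3$, for $k=2$.

**D. One-dimensional modules.** Let $M$ be one of the irreducible free modules, with parameters $\alpha,\Delta,U$ as applicable. If $R$ contains $L$, a nonsplit extension between $M$ and $\mathbb C_\theta$ requires $\theta=-\alpha$. Subject to this, the nonzero Ext spaces are the following, and each is one-dimensional.

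1. $\operatorname{Ext}(M,\mathbb C_\theta)$, for $U$ trivial and $\Delta\in\{1,2\}$. It is given by $\psi=\lambda^{\Delta+1}$.
2. $\operatorname{Ext}(M,\mathbb C_\theta)$, for $U=\mathfrak g$, with $\Delta=1$ if $R$ contains $L$. It is given by $\psi=0$ and $\varphi_au=\lambda(a|u)$, where $(\,|\,)$ is the Killing form.
3. $\operatorname{Ext}(\mathbb C_\theta,M)$, for $U$ trivial and $\Delta=1$. The middle term is $M(\alpha,0)$.

Finally, extensions between two modules $\mathbb C_\theta$, $\mathbb C_{\theta'}$ are just extensions of $\mathbb C[\partial]$-modules.

## 2. Earlier proofs, and what is new

The classification is due to Cheng, Kac and Wakimoto [CKW], and later work such as [YL, LSW] builds on it. I know three earlier approaches to the Virasoro part.

- Feigin and Fuchs [FF] solve the dual problem for tensor densities. They use Goncharova's computation of the cohomology of the Lie algebra of vector fields vanishing to second order.
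- [CKW] derive two families of recursions, each involving all earlier coefficients, and carry them through the coefficient of $\lambda^8$. They use Maple both in degree $8$ and in degrees $\ge9$.
- Bouarroudj and Ovsienko [BO] treat the classes that vanish on $\mathfrak{sl}_2$, using Gordan's transvectants. The decisive identities are left to direct calculation, and the obstructions are recorded in [B]. This relative computation does not cover $k=0,1$ or the line $s=0$.

For currents, [CKW] compare four families of coefficients and prove four separate lemmas about maps $\mathfrak g\otimes U\to V$. A cohomological framework for the whole problem is given in [BKV].

**What is new here is the proof.** It rests on two simplifications.

1. In divided powers, the entire Virasoro cocycle identity is the three-term system (7) below. After subtracting a coboundary, its only candidate solution is a row of binomial coefficients. Three displayed substitutions then settle both existence and nonexistence for all $k\ge5$. The line $s=0$ takes one more substitution.
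2. For currents, one matrix coefficient reduces the cocycle identity to a scalar equation. That equation bounds the degree, singles out $\mathfrak{sl}_2$ and gives $\kappa$.

We use only textbook facts about simple Lie algebras, and no cohomology theorem, transvectants or computer algebra.

Several ingredients are known. The role of degrees $5$ and $7$ is familiar from Goncharova's theorem and [FF], and the factor $s^2-3k-1$ appears in [B]. The reductions in §3, the two small lemmas, and much of the bookkeeping in §§6–7 have counterparts in [CKW]; all are proved here. That a lowest vector tensored with a highest vector is cyclic is classical [PRV].

Part C corrects two points in the arXiv text of [CKW]; I claim no priority for these corrections. Proposition 5.2(ii) there requires $\alpha=0$, but every $\alpha$ occurs. Proposition 5.3 there allows $\psi=\lambda^2$ only for $(\Delta,h)=(1,0)$, but it occurs whenever $k=1$.

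The statements in [CKW] about Lie algebras of formal distributions restate the classification through the standard correspondence $M\mapsto M[t,t^{-1}]/(\partial+\partial_t)M[t,t^{-1}]$. We do not treat their closing supplement on abelian currents, which they state without proof.

## 3. The cocycle equations

**Removing $\alpha$.** Write $x_0$ for $x_\lambda$ at $\lambda=0$. By (1), $L_0-\partial$ commutes with $\partial$ and with every $x_\mu$. It acts as $\alpha$ on $M(\alpha,\Delta,U)$ and as $-\theta$ on $\mathbb C_\theta$.

If its values on the submodule and the quotient differ, its eigenspaces split the extension. If both equal $\alpha$, replace the operator $\partial$ on $E$ by $\partial+\alpha$, which preserves the axioms. So whenever $R$ contains $L$, we may assume $\alpha=\alpha'=0$, or $\alpha=\theta=0$.

**Equivariant liftings.** The operators $a_0$ make $E$ a $\mathfrak g$-module. For large $N$, a lifting of $U$ and the spaces $\partial^nV$ with $n\le N$ span a finite-dimensional submodule. By Weyl's theorem we may therefore lift $U$ equivariantly, and we always do so.

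Then $\varphi(\partial,0)=0$. Since $[b_0,a_\lambda]=[b,a]_\lambda$ and $[b_0,L_\lambda]=0$, we also have
$$\varphi\in\mathcal T[\partial,\lambda],\qquad\psi\in\operatorname{Hom}_{\mathfrak g}(U,V)[\partial,\lambda].$$
If $U\ne V$, then $\psi=0$ and the lifting is unique. If $U=V$, then $\psi$ is scalar and two liftings differ by some $G\in\mathbb C[\partial]$. This change adds $(G(\partial+\lambda)-G(\partial))\pi$ to $\varphi$, and it adds
$$\delta G=\delta_{\Delta,h}G:=(\partial+h\lambda)G(\partial+\lambda)-(\partial+\Delta\lambda)G(\partial)$$
to $\psi$. These are the coboundaries.

**The equations.** For a polynomial $f(\partial,\lambda)$ put
$$\begin{aligned}
Af&=f(\partial+\lambda,\mu)-f(\partial,\mu),\\
Bf&=f(\partial+\mu,\lambda)-f(\partial,\lambda),\\
Cf&=f(\partial,\lambda+\mu)-f(\partial,\lambda)-f(\partial,\mu),\\
P_{\lambda,\mu}f&=(\partial+h\lambda)f(\partial+\lambda,\mu)-(\partial+\mu+\Delta\lambda)f(\partial,\mu).
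\end{aligned}$$
Formula (3) defines a module exactly when (1) holds on $U$. Using $\varphi_a\pi(b)=\rho(b)\varphi_a+\varphi_{[a,b]}$, the three relations become
$$(\lambda-\mu)\psi(\partial,\lambda+\mu)=P_{\lambda,\mu}\psi-P_{\mu,\lambda}\psi,\tag{4}$$
$$\rho(a)A\varphi_b-\rho(b)B\varphi_a=C\varphi_{[a,b]},\tag{5}$$
$$P_{\lambda,\mu}\varphi_a+\mu\,\varphi_a(\partial,\lambda+\mu)=\rho(a)B\psi.\tag{6}$$

**Lemma 1.** *The kernel of $\delta_{\Delta,h}$ is $\mathbb C$ if $\Delta=h$, is $\mathbb C\partial$ if $(\Delta,h)=(1,0)$, and is zero otherwise.*

*Proof.* By homogeneity it suffices to solve $(\partial+h\lambda)(\partial+\lambda)^m=(\partial+\Delta\lambda)\partial^m$. Unique factorization gives $m\le1$ and the stated values. ∎

## 4. Proof of A

### Step 1. A three-term system

At $\mu=0$, equation (4) says exactly that $q=\psi(\partial,0)$ lies in $\ker\delta$. Conversely, each $q\in\ker\delta$ solves (4), because $P_{\lambda,\mu}q=-\mu q$. Coboundaries vanish at $\lambda=0$. Hence
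$$\operatorname{Ext}=\ker\delta\ \oplus\ \frac{\{\text{solutions of (4) divisible by }\lambda\}}{\operatorname{im}\delta}.$$
By Lemma 1, the first summand gives the entries $1$ and $\partial$ in the table.

For the second summand, homogeneity lets us take
$$\psi=\sum_{i=0}^dc_i\,\lambda^{(i+1)}\partial^{(d-i)}.$$
We use the rules $(x+y)^{(n)}=\sum_mx^{(m)}y^{(n-m)}$ and $x\cdot x^{(n-1)}=nx^{(n)}$. The coboundaries of this degree are the multiples of $\delta\,\partial^{(d)}$, whose coefficients are
$$b_0=d-k,\qquad b_i=d-i+h(i+1)\quad(1\le i\le d).$$

Equation (4) already holds at $\mu=0$, and by antisymmetry at $\lambda=0$. It remains to compare coefficients of $\lambda^{(i+1)}\mu^{(j+1)}\partial^{(d-i-j)}$ for $i,j\ge0$. On the left this coefficient is $(i+1)c_{i+j}-(j+1)c_{i+j}$. In $P_{\lambda,\mu}\psi$ it is $(d-i-j+h(i+1))c_j$, less $\Delta c_j$ when $i=0$, which equals $(b_i-j)c_j$. So (4) is **equivalent** to
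$$E_{ij}:\quad(i-j)c_{i+j}=(b_i-j)c_j-(b_j-i)c_i\qquad(i>j\ge0,\ i+j\le d).\tag{7}$$

Equation $E_{i0}$ reads $b_0c_i=b_ic_0$. If $d\ne k$, it makes $\psi$ a coboundary. So from now on $d=k$ is a nonnegative integer.

### Step 2. The cases $k\le4$

For $k=0$ there is no equation and $b=0$, which gives the class $\lambda$.

For $k=1$ we have $b=(0,2h)$, and the only equation is $2hc_0=0$. This gives nothing if $h\ne0$. It gives the classes $\partial\lambda$ and $\lambda^2$ if $h=0$.

Now let $k\ge2$ and put $p=h-1$. Then
$$b_i=s+(i-1)p\quad(i\ge1),\qquad3b_1-2b_2=s-2p=k+1\ne0.\tag{8}$$
Thus the equations $E_{i0}$ just say $c_0=0$. The equations $E_{i1}$ are
$$(i-1)c_{i+1}=(i-s)c_i+(b_i-1)c_1\qquad(2\le i<k).\tag{9}$$
They determine $c_3,\dots,c_k$ from $c_1,c_2$.

For $k\le4$ there are no other equations. The solutions form a plane and the coboundaries form a line, so Ext is one-dimensional. By (8), the solution with $(c_1,c_2)=(2,3)$ is never a coboundary. For this solution, (9) gives $c_3=3-k$ when $k\ge3$, and $c_4=5h$ when $k=4$. Up to scalars, these are the three polynomials in the table.

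### Step 3. The cases $k\ge5$

**Suppose $s\ne0$.** Since $b_1=s$, each class has a unique representative with $c_1=0$. If the class is nonzero, scale so that $c_2=1$. Then (9) gives
$$c_i=\frac{(2-s)(3-s)\cdots(i-1-s)}{(i-2)!}=(-1)^i\binom{s-2}{i-2}.$$
We must decide when this sequence satisfies the equations $E_{ij}$ with $j\ge2$.

*Equation $E_{32}$* reads
$$c_5=(s+2p-2)+(s+p-3)(s-2)=(s-2)^2+sp.$$
Now $c_5-(s-2)^2=-s(s-1)(s-2)/6$. So $E_{32}$ is equivalent to
$$6p=-(s-1)(s-2),\qquad\text{that is, by (8),}\qquad s^2=3k+1.\tag{10}$$
For $k=5$ this is the only equation to check. Assume (10) from now on. Then $b_i=s+(i-1)p$ gives
$$b_2-3=-\frac{(s-4)(s-5)}6,\qquad b_3-4=-\frac{s^2-6s+14}3,\qquad b_4-2=-\frac{(s-2)(s-3)}2=-c_4.$$

*Equation $E_{42}$* is the only further equation for $k=6$. It holds, because
$$(b_4-2)-(b_2-4)c_4=-(b_2-3)c_4=\frac{(s-4)(s-5)}6\,c_4=2c_6.$$

*Equation $E_{43}$* is present for every $k\ge7$. Its right side is
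$$(b_4-3)c_3-(b_3-4)c_4=\frac{s-2}6\big[3(s^2-5s+8)+(s-3)(s^2-6s+14)\big].$$
The bracket equals $s^3-6s^2+17s-18$. Subtracting the left side $c_7$ leaves
$$\frac{s-2}{120}\Big[20(s^3-6s^2+17s-18)+(s-3)(s-4)(s-5)(s-6)\Big]=\frac{s(s^2-1)(s^2-4)}{120}.$$
This is nonzero, since $s^2=3k+1\ge22$. So Ext vanishes for $k\ge7$.

**Suppose $s=0$.** By (8), $b_2=p=-(k+1)/2\le-3$. A nonzero class can therefore be normalized to $c_2=0$, $c_1=1$. Then (9) gives
$$c_3=p-1,\qquad2c_4=5p-4,\qquad3c_5=13p-9.$$
Equation $E_{32}$ says $c_5=(3-p)(p-1)$. This forces $p(3p+1)=0$, contradicting $p\le-3$. So Ext vanishes, and A is proved. ∎

## 5. Proof of B

Every $\varphi=\lambda T$ solves (5). Conversely, let $\varphi$ be a solution independent of $\partial$. Then $A\varphi=B\varphi=0$, so $C\varphi=0$ because $[\mathfrak g,\mathfrak g]=\mathfrak g$. Thus $\varphi$ is additive in $\lambda$, and hence has the form $\lambda T$.

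We will use one observation twice.

$(*)$ *Suppose $Af=t\,Bg$ for a scalar $t$. Let $G$ be an antiderivative of the coefficient of $\lambda$ in $g$. Then $f-t\,(G(\partial+\lambda)-G(\partial))$ is independent of $\partial$.*

Indeed, comparing coefficients of $\lambda$ in $Af=tBg$ shows that the $\partial$-derivative of $f(\partial,\mu)$ is $t(G'(\partial+\mu)-G'(\partial))$.

### One matrix coefficient

Fix a triangular decomposition $\mathfrak g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+$ and root vectors $e_\gamma$. Put $\epsilon_\gamma=1$ for positive roots and $\epsilon_\gamma=0$ for negative roots. Let $\Lambda,\Lambda'$ be the highest weights of $U,V$, and let $\beta=\Lambda'-\Lambda$. Choose a highest vector $u_+\in U$ and a lowest vector $\xi\in V^*$. For $X\in\operatorname{Hom}(U,V)$ put
$$\langle X\rangle=\xi(Xu_+).$$

The vector $\xi\otimes u_+$ generates $V^*\otimes U$: repeated application of $\mathfrak n_+$ gives $V^*\otimes u_+$, and then $\mathfrak n_-$ gives everything. So $\langle\,\cdot\,\rangle$ vanishes on no nonzero submodule of $\operatorname{Hom}(U,V)$.

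Consequently, **$T\in\mathcal T$ is determined by the functional $a\mapsto\langle T_a\rangle$.** This functional vanishes on all weight spaces of $\mathfrak g$ except that of weight $\beta$. Thus $\mathcal T=0$ unless $\beta$ is zero or a root, and $\dim\mathcal T\le1$ if $\beta$ is a root.

Since $\xi\rho(\mathfrak n_-)=0$, $\pi(\mathfrak n_+)u_+=0$ and $\rho(a)T_b=T_{[a,b]}+T_b\pi(a)$, we have
$$\langle\rho(H)T_b\rangle=\Lambda'(H)\langle T_b\rangle\quad(H\in\mathfrak t),\qquad\langle\rho(e_\gamma)T_b\rangle=\epsilon_\gamma\langle T_{[e_\gamma,b]}\rangle.\tag{11}$$

### The case $U=V$, nontrivial

Choose $H_0\in\mathfrak t$ with $\Lambda(H_0)=1$. Apply $\langle\,\cdot\,\rangle$ to (5) with $(a,b)=(H_0,H)$. This gives
$$A\langle\varphi_H\rangle=\Lambda(H)\,B\langle\varphi_{H_0}\rangle\qquad(H\in\mathfrak t).$$
Normalize $\xi(u_+)=1$, so that $\langle\pi(H)\rangle=\Lambda(H)$. By $(*)$, subtracting one coboundary $(G(\partial+\lambda)-G(\partial))\pi$ makes every $\langle\varphi_H\rangle$ independent of $\partial$. Then $\varphi$ itself is independent of $\partial$, so $\varphi=\lambda T$. This is a coboundary exactly when $T\in\mathbb C\pi$.

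### The case $U\ne V$, both nontrivial

There are no coboundaries. We may assume that $\beta$ is a root and $\varphi=fT$, with $f$ scalar and $\langle T_{e_\beta}\rangle=1$.

Put $\epsilon=\epsilon_\beta$ and $\nu=\Lambda'-\epsilon\beta$. Then $\nu$ is $\Lambda$ or $\Lambda'$, so it is a nonzero dominant weight. Apply $\langle\,\cdot\,\rangle$ to (5) with $(a,b)=(H,e_\beta)$. By (11) we get $\Lambda'Af+\epsilon\beta\,Bf=\beta\,Cf$, that is,
$$\nu\,Af=\beta\,(Cf-\epsilon Af-\epsilon Bf).\tag{12}$$
Interchanging $\lambda$ and $\mu$ interchanges $Af$ and $Bf$ and fixes the right side. Hence $Af=Bf$.

Suppose $f$ depends on $\partial$, so that $Af\ne0$. Then (12) forces $\nu=t\beta$ for a scalar $t$, and
$$Cf=\kappa\,Af,\qquad\text{where }\kappa=t+2\epsilon.$$
Since $\nu$ is dominant and nonzero, $t>0$ if $\beta>0$, and $t<0$ if $\beta<0$. Therefore **$\kappa>2$ or $\kappa<0$.**

If $\mathfrak g$ has rank at least $2$, there is a root $\gamma\ne\beta$ with $(\gamma,\beta)>0$, so $\eta=\beta-\gamma$ is a root. Apply $\langle\,\cdot\,\rangle$ to (5) with $(a,b)=(e_\gamma,e_\eta)$. This gives $\epsilon_\gamma Af+\epsilon_\eta Bf=Cf$. Hence $\kappa\in\{0,1,2\}$, a contradiction.

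So $\mathfrak g=\mathfrak{sl}_2$ and $\dim V=\dim U\pm2$. The equation $\nu=t\beta$ gives $\kappa=(3\pm\dim U)/2$. Also $\mathcal T\ne0$ for such a pair, by the Clebsch–Gordan rule.

Next we check that $f_0=2\partial\lambda+\kappa\lambda^2$ gives a cocycle. The bracket $\bigwedge^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is an isomorphism, so $\rho(a)T_b-\rho(b)T_a=S_{[a,b]}$ for some $S\in\mathcal T$. Taking $\langle\,\cdot\,\rangle$ at $(H,e_\beta)$ gives $S=\kappa T$. Since $Af_0=Bf_0=2\lambda\mu$ and $Cf_0=2\kappa\lambda\mu$, equation (5) holds.

For a general solution, $(*)$ gives $f=G(\partial+\lambda)-G(\partial)+r(\lambda)$. Then $Cf=Af+Cr$, so $(\kappa-1)Af=Cr$ is independent of $\partial$. The coefficient of $\lambda\mu$ in $Af$ is $G''(\partial)$, and $\kappa\ne1$, so $\deg G\le2$. Subtracting a multiple of $f_0$ now makes $f$ independent of $\partial$. Hence $f\in\mathbb Cf_0+\mathbb C\lambda$.

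### The case of a trivial module

Here $\mathcal T=0$ unless the other module is $\mathfrak g$. In that case $\varphi=fT$, and there are no coboundaries.

If $V$ is trivial, (5) says $Cf=0$. So $f=\lambda q(\partial)$.

If $U$ is trivial, take $T_a1=a$. Then (5) says
$$f(\partial+\lambda,\mu)+f(\partial+\mu,\lambda)=f(\partial,\lambda+\mu).$$
Setting $z=\partial+\lambda+\mu$, this says that $f(z-\lambda,\lambda)$ is additive in $\lambda$. So $f=\lambda q(\partial+\lambda)$. ∎

## 6. Proof of C

**Lemma 2.** *The polynomial solutions of*
$$(\lambda-\mu)\psi(\lambda+\mu)=(\lambda+k\mu)\psi(\lambda)-(\mu+k\lambda)\psi(\mu)$$
*are spanned by $\lambda$, together with $1$ if $k=0$, with $\lambda^2$ if $k=1$, and with $\lambda^3$ if $k=2$.*

*Proof.* By homogeneity take $\psi=\lambda^n$. For $n\ge4$, the coefficient of $\lambda^{n-1}\mu^2$ is $\binom n2-n\ne0$ on the left and $0$ on the right. For $n=0,1,2,3$, the left side minus the right side is, respectively,
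$$k(\lambda-\mu),\qquad0,\qquad(1-k)\lambda\mu(\lambda-\mu),\qquad(2-k)\lambda\mu(\lambda^2-\mu^2).\qquad∎$$

Part C1 holds because $\mathcal T=0$. For the other parts, substitute the cocycles $\varphi=fT$ of part B into (6). The left side is $\mu T_a$ times the following polynomial.

| $f$ | Polynomial |
|---|---|
| $\lambda$ | $(1-k)\lambda$ |
| $2\partial\lambda+\kappa\lambda^2$ | $(2-k)\lambda(2\partial+\kappa\mu)+(2h+\kappa)\lambda^2$ |
| $\lambda q(\partial)$ | $(\delta_{\Delta-1,h}\,q)(\partial,\lambda)$ |
| $\lambda q(\partial+\lambda)$ | $(\delta_{\Delta,h+1}\,q)(\partial+\mu,\lambda)$ |

If $U\ne V$, then $\psi=0$ and there are no coboundaries. The only remaining condition is that the left side of (6) vanish, which can be checked degree by degree. The table and Lemma 1 give C2.

Let $U=V$ be nontrivial. By part B we can choose the lifting so that $\varphi=\lambda T$ with $T\in\mathcal T_0$. The remaining freedom is a constant $G$, which adds $-kG\lambda$ to $\psi$. Equation (6) reads
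$$(1-k)\lambda\mu\,T=(B\psi)\,\pi.$$
Both sides vanish, because $\mathcal T_0\cap\mathbb C\pi=0$. So $T=0$ unless $k=1$, and $\psi$ is independent of $\partial$. Equation (4) is then the equation of Lemma 2. Its solution $\lambda$ can be removed exactly when $k\ne0$. This gives C3. ∎

## 7. Proof of D

The condition $\theta=-\alpha$ was proved in §3.

**Submodule $\mathbb C_\theta$.** Lift $U$ equivariantly and write the action as in (3). Now $\psi$ and $\varphi$ depend only on $\lambda$, and $V=\mathbb C$.

If $U$ is trivial, then $R$ contains $L$, $\Delta\ne0$ and $\varphi=0$. With $\alpha=\theta=0$, the first relation in (1) is the equation of Lemma 2 with $k=\Delta$. Changing the lifting adds an arbitrary multiple of $\Delta\lambda$ to $\psi$. This gives D1.

If $U$ is nontrivial, then $\psi=0$ and the lifting is unique. The second relation in (1) says $C\varphi=0$. So $\varphi=\lambda T$, and $T$ can be nonzero only for $U=\mathfrak g$, where it is a multiple of the Killing form. The third relation, if present, says $(1-\Delta)\lambda\mu T=0$. This gives D2.

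**Quotient $\mathbb C_\theta$.** Since $M=(\partial-\theta)M\oplus U$, the element $1\in\mathbb C_\theta$ has a unique lift $e$ such that $u:=(\partial-\theta)e$ lies in $U$. For $x=L$ or $x\in\mathfrak g$,
$$(\partial+\lambda-\theta)\,x_\lambda e=x_\lambda u\qquad\text{in }M[\lambda].$$
So $u$ determines the extension, which splits exactly when $u=0$. Moreover, $x_\lambda u$ must be divisible by $\partial+\lambda-\theta$.

Suppose $u\ne0$. Taking $x\in\mathfrak g$ shows that $U$ is trivial, so $R$ contains $L$. Taking $x=L$ gives $\Delta=1$ and $\theta=-\alpha$. This case does occur: the submodule $(\partial+\alpha)M(\alpha,0)$ of the torsion-free module $M(\alpha,0)$ is isomorphic to $M(\alpha,1)$, with quotient $\mathbb C_{-\alpha}$. This gives D3.

**Both modules one-dimensional.** A monic polynomial $q(\partial)$ kills $E$, so $q(\partial+\lambda)x_\lambda=0$. Since $q(\partial+\lambda)$ is monic in $\lambda$, it follows that $x_\lambda=0$. ∎
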